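\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\GOE}{\Sigma^2_{\mathrm{GOE}}(\psi)}
\newcommand{\GUE}{\Sigma^2_{\mathrm{GUE}}(\psi)}

\title[The number variance of random covers]{A short proof of the GOE and GUE laws for the number variance of random covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naud proved that the smoothed number variance of a twisted Laplacian on a random cover of a compact hyperbolic surface tends to the GOE or GUE value. We give a short proof which uses neither the work of Magee--Puder and Puder--Zimhoni on random permutations nor the prime geodesic theorem. The statistics of fixed points are obtained from Schur's lemma, the Cauchy--Schwarz inequality and the area formula for hyperbolic polygons. The remaining sum over geodesics is evaluated by a second use of the trace formula.
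\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

According to Berry \cite{Berry}, the number variance of a chaotic quantum system should be that of the Gaussian orthogonal ensemble (GOE) when the system is invariant under time reversal, and that of the Gaussian unitary ensemble (GUE) when it is not. Rudnick \cite{Rudnick} established an averaged form of this prediction for Weil--Petersson random surfaces. Naud \cite{Naud} then did so for the random covers of \cite{MP,MNP}. Our purpose is to prove Naud's theorem from classical facts alone.

Let $X=\Gamma\backslash\H$ be a compact hyperbolic surface of genus $g$, with $\Gamma\subset\mathrm{PSL}_2(\R)$ torsion free. Choose $\phi_n$ uniformly in $\Hom(\Gamma,\Sn)$, where $\Sn$ is the symmetric group of $[n]=\{1,\dots,n\}$, and write $\E_n$ for the expectation. The associated cover is $X_n=\Gamma\backslash(\H\times[n])$, for the action $\gamma(z,j)=(\gamma z,\phi_n(\gamma)j)$. Given a finite dimensional unitary representation $\rho$ of $\Gamma$, let $\frac14+r_{j,n}^2$, $j\geq0$, be the eigenvalues of the Laplacian $\Delta_{n,\rho}$ on $X_n$ twisted by $\rho$.

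Fix $\alpha>0$ and a real even function $\psi$ whose Fourier transform
$$\widehat\psi(u)=\frac1{2\pi}\int_\R\psi(r)e^{-iru}\,dr$$
is smooth and compactly supported. We study the statistic
$$N_n(L)=\sum_{j\geq0}\bigl\{\psi(L(r_{j,n}-\alpha))+\psi(L(r_{j,n}+\alpha))\bigr\}$$
and its variance $\mathbb V_n(L)=\E_n|N_n(L)-\E_nN_n(L)|^2$. The random matrix values are
$$\GUE=\int_\R|x|\,\widehat\psi(x)^2\,dx,\qquad\GOE=2\,\GUE.$$

\begin{thm}[Naud]\label{main}
If $\rho:\Gamma\to U(1)$ is a character, then
$$\lim_{L\to\infty}\lim_{n\to\infty}\mathbb V_n(L)=\begin{cases}\GOE&\text{if }\rho^2=1,\\ \GUE&\text{if }\rho^2\neq1.\end{cases}$$
\end{thm}

The proof handles every twist at once and gives a rate. Put
$$\kappa(\rho)=\dim\Hom_\Gamma(\rho,\rho)+\dim\Hom_\Gamma(\overline\rho,\rho).$$

\begin{thm}\label{main2}
For every finite dimensional unitary representation $\rho$ of $\Gamma$ and all $L\geq1$,
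$$\lim_{n\to\infty}\mathbb V_n(L)=\kappa(\rho)\,\GUE+O(L^{-2}),$$
where the implied constant depends on $X,\rho,\psi,\alpha$. In particular, let $\rho(\Gamma)$ be Zariski dense in a compact group $\G\subset U(N)$ acting irreducibly on $\C^N$. Then the double limit is $\GOE$ if the trace is real on $\G$, and $\GUE$ otherwise.
\end{thm}

The last assertion is \cite[Theorem 1.2]{Naud}. The hypothesis there is that $\G$ is not a direct product, and it serves only to assert irreducibility. It has to be read in that sense, since a dense image in $SO(2)$ gives $\kappa(\rho)=4$. The constant for reducible twists appears, as an integral over $\G$, in Moy's extension to variable curvature \cite{Moy}.

\bigskip\noindent
As in \cite{Rudnick,Naud}, we begin by writing $N_n(L)$ as a sum over closed geodesics. Two steps remain, and we carry out both differently.
\begin{itemize}
\item \emph{The limit in $n$.} One needs the covariances of the numbers of fixed points of the permutations $\phi_n(\gamma)$. Naud imports them from Magee--Puder \cite{MP} and Puder--Zimhoni \cite{PZ}, which rest on core surfaces, resolutions and the Vershik--Okounkov theory. The later papers \cite{Maoz2,Moy} rely on the same results and on their extension in \cite{Maoz1}. Cassidy \cite{Cassidy} recently gave a more accessible proof that the mean is bounded, which also finds its limit when the conjugacy class has a unique shortest word. (He announces a different approach by Klukowski, which we have not seen.) We prove the covariance formula from scratch in \S3, by cutting $X$ along the geodesics themselves. No combinatorial group theory and no result on word maps is needed. We do not recover the $O(1/n)$ remainders of \cite{MP,PZ}, which play no role here.
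\item \emph{The limit in $L$.} In \cite{Naud} this requires the prime geodesic theorem with remainder, a twisted version derived from the trace formula, a Chebotarev theorem and an equidistribution lemma. We observe that the sum to be computed is already, up to $O(1)$, the geometric side of a trace formula.
\end{itemize}

The expansion used in \S3, with a representation on each face and a tensor contraction at each vertex, is the spin network expansion of two-dimensional gauge theory. See Witten \cite{Witten}, and the recent work of L\'evy \cite{Levy} and Dahlqvist \cite{Dahlqvist} on unitary groups. At a simple crossing, our inequality \eqref{CS} is the familiar unitarity bound for $6j$-symbols. The step we have not found in the literature is to average this inequality over directions, so that hyperbolic areas appear as exponents.

In \S2 we recall the trace formula. The fixed points are treated in \S3 and the sum over geodesics in \S4. The theorems are deduced in \S5.

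\section{Twisted Laplacians and the trace formula}

Let $\mathcal P$ be the set of primitive conjugacy classes of $\Gamma$, or equivalently of oriented primitive closed geodesics, and let $\ell(\gamma)$ denote length. No nontrivial element of $\Gamma$ is conjugate to its inverse. Thus $\mathcal P$ maps two-to-one onto the set $\mathcal P_0$ of unoriented primitive closed geodesics.

For a finite dimensional unitary representation $\varrho$ of $\Gamma$, let $\Delta_\varrho$ be the Laplacian on functions $S:\H\to V_\varrho$ with $S(\gamma z)=\varrho(\gamma)S(z)$. It is nonnegative, and its kernel consists of the constant functions with value in the space $V_\varrho^\Gamma$ of invariant vectors. Write its eigenvalues as $\frac14+r_j^2$. We use Weyl's bound $\#\{j:|r_j|\leq R\}=O(R^2)$ and Selberg's formula; see \cite{Hejhal,Venkov}.

\begin{thm}[Trace formula]\label{trace}
If $\widehat h\in C_c^\infty(\R)$ is even and $h(r)=\int_\R\widehat h(u)e^{iru}du$, then
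\begin{align*}
\sum_jh(r_j)={}&(g-1)\dim(V_\varrho)\int_\R h(r)\,r\tanh(\pi r)\,dr\\
&+\sum_{\gamma\in\mathcal P}\sum_{k\geq1}\Tr\varrho(\gamma^k)\,\frac{\ell(\gamma)\,\widehat h(k\ell(\gamma))}{2\sinh(k\ell(\gamma)/2)}.
\end{align*}
\end{thm}

The operator $\Delta_{n,\rho}$ acts on functions $s:\H\times[n]\to V_\rho$ satisfying $s(\gamma z,\phi_n(\gamma)j)=\rho(\gamma)s(z,j)$. Setting $S(z)=\sum_js(z,j)\otimes e_j$ identifies it with $\Delta_{\varrho_n}$, where $\varrho_n$ is the tensor product of $\rho$ with the permutation representation $\phi_n$ on $\C^n$. If $\fix(\tau)$ denotes the number of fixed points of a permutation $\tau$, then
\begin{equation}\label{char}
\Tr\varrho_n(\gamma)=\Tr\rho(\gamma)\,F_n(\gamma),\qquad F_n(\gamma):=\fix(\phi_n(\gamma))=F_n(\gamma^{-1}).
\end{equation}

\section{Fixed points in the large $n$ limit}

This section proves the following result of \cite{MP,PZ}.

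\begin{propo}\label{cov}
For $\gamma,\gamma'\in\mathcal P_0$ and $k,l\geq1$,
$$\lim_{n\to\infty}\Cov\bigl(F_n(\gamma^k),F_n(\gamma'^{\,l})\bigr)=\begin{cases}\mathcal V(k,l):=\sum_{d\mid\gcd(k,l)}d&\text{if }\gamma=\gamma',\\0&\text{otherwise.}\end{cases}$$
\end{propo}

We use three textbook facts about $\Sn$; see \cite{JK}.
\begin{enumerate}
\item[(a)] The irreducible representations $V_\mu$ are indexed by the Young diagrams $\mu$ with $n$ boxes. They are defined over $\R$, and we regard them as Euclidean spaces with an orthogonal action. The dimension $d_\mu$ is the number of standard tableaux of shape $\mu$. We write $\chi_\mu$ for the character.
\item[(b)] Let $W=\R^n$ be the permutation representation, whose character is $\fix$. Call a \emph{move} the removal of a box from a diagram followed by the addition of a box. By the branching rule applied to $V_\mu\otimes W=\mathrm{Ind}\,\mathrm{Res}_{\mathcal S_{n-1}}V_\mu$, the multiplicity of $V_{\mu'}$ in $V_\mu\otimes W^{\otimes m}$ is the number of sequences of $m$ moves from $\mu$ to $\mu'$.
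\item[(c)] For $n\geq5$, we have $d_\mu\geq n-1$ unless $V_\mu$ is the trivial or the sign representation.
\end{enumerate}

\subsection{Cutting along the geodesics}
Fix closed geodesics $c_1,\dots,c_s$, not necessarily primitive or distinct; we allow $s=0$. Take a geodesic triangulation of $X$ and cut its triangles along the $c_i$. This decomposes $X$ into finitely many embedded convex polygons, called faces, and each $c_i$ is a closed path of edges. Let $m_e$ be the total number of passages of the $c_i$ along the edge $e$, in either direction, and let $M=\sum_em_e$. None of this depends on $n$.

Orient the edges and give them independent uniform permutations $\sigma_e\in\Sn$. We write $\E$, without a subscript, for this expectation. For a closed edge path $c=e_1^{\pm1}\cdots e_r^{\pm1}$, put $\sigma_c=\sigma_{e_1}^{\pm1}\cdots\sigma_{e_r}^{\pm1}$. Call $\sigma$ \emph{flat} if $\sigma_{\partial f}=1$ for every face $f$.

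For flat $\sigma$, the map $c\mapsto\sigma_c$ on loops at a base vertex is a homomorphism $\Gamma\to\Sn$. A flat $\sigma$ is specified by this homomorphism and by its values on a spanning tree, which are arbitrary. So conditioning on flatness gives the uniform law on $\Hom(\Gamma,\Sn)$. Hence, with $\Phi=\prod_i\fix(\sigma_{c_i})$,
\begin{equation}\label{ratio}
\E_n\prod_iF_n(c_i)=\frac{Z(\Phi)}{Z(1)},\qquad Z(\Phi):=\E\Bigl[\Phi\prod_fn!\,\mathbf 1_{\{\sigma_{\partial f}=1\}}\Bigr].
\end{equation}
Since $n!\,\mathbf 1_{\{\tau=1\}}=\sum_\mu d_\mu\chi_\mu(\tau)$, we have
$$Z(\Phi)=\sum_\lambda Z_\lambda,\qquad Z_\lambda:=\E\Bigl[\Phi\prod_fd_{\lambda(f)}\,\chi_{\lambda(f)}(\sigma_{\partial f})\Bigr],$$
where $\lambda$ runs over all labellings of the faces by diagrams with $n$ boxes. If $f,f'$ are the faces on the two sides of $e$, set
$$T_e=V_{\lambda(f)}\otimes V_{\lambda(f')}\otimes W^{\otimes m_e},\qquad I_e(\lambda)=\dim T_e^{\Sn}.$$
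By (b), $I_e(\lambda)$ is the number of sequences of $m_e$ moves from $\lambda(f)$ to $\lambda(f')$.

\subsection{The area bound}
The next lemma is the heart of the proof.

\begin{lem}\label{area}
For every $n$ and every labelling $\lambda$,
$$|Z_\lambda|\leq\prod_eI_e(\lambda)\prod_fd_{\lambda(f)}^{-\mathrm{Area}(f)/2\pi}.$$
\end{lem}

\begin{proof}
\emph{Averaging on the edges.} In orthonormal bases, expand each trace $\chi_{\lambda(f)}(\sigma_{\partial f})$ and $\fix(\sigma_{c_i})$ as a sum of products of matrix entries. There is one summation index for each corner of a face, and one for each passage of a $c_i$ through a vertex. Every index is shared by two edges at its vertex.

Since inverse matrices are transposes, each factor is an entry of some $\sigma_e$, with its row index at the tail of $e$ and its column index at the head. The factors involving $e$ therefore multiply to a matrix entry of $\sigma_e$ acting on $T_e$. The mean of this operator is the orthogonal projection onto $T_e^{\Sn}$, namely $\sum_{u\in B_e}u\otimes u$, where $B_e$ is an orthonormal basis of $T_e^{\Sn}$. One copy of $u$ carries the indices at the tail, and the other those at the head. Consequently
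\begin{equation}\label{network}
Z_\lambda=\prod_fd_{\lambda(f)}\sum_{(u_e)\in\prod_eB_e}\ \prod_vA_v,
\end{equation}
where $A_v$ is the number obtained by contracting the tensors $u_e$ of the edges at the vertex $v$ along their shared indices.

\smallskip
\emph{Cauchy--Schwarz at a vertex.} In the tangent plane at $v$, draw a line through the origin which is tangent to no edge. By convexity it runs through two different faces. List the faces around $v$ cyclically as $f_0,f_1,\dots,f_r=f_0$, so that the line meets $f_0$ and $f_j$. Let $e_i$ be the edge between $f_{i-1}$ and $f_i$. Write $V_i=V_{\lambda(f_i)}$, $d_i=\dim V_i$ and $W_i=W^{\otimes m_{e_i}}$.

The invariant unit tensor $u_{e_i}$ can be viewed as an equivariant map
$$U_i:V_{i-1}\longrightarrow V_i\otimes W_i$$
of Hilbert--Schmidt norm $1$. By Schur's lemma $U_i^*U_i$ is a scalar, and its trace is $1$. So $U_i$ is $d_{i-1}^{-1/2}$ times an isometry.

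Contract $u_{e_1},\dots,u_{e_j}$ along $V_1,\dots,V_{j-1}$. The resulting tensor $P$ is the composite map
$$V_0\longrightarrow V_j\otimes W_j\otimes\dots\otimes W_1$$
of $U_1,\dots,U_j$, each extended by the identity on the $W$-factors already present. It is $(d_0\cdots d_{j-1})^{-1/2}$ times an isometry, so its Hilbert--Schmidt norm is $\|P\|=(d_1\cdots d_{j-1})^{-1/2}$. In the same way, the edges $e_{j+1},\dots,e_r$ on the other side of the line give a tensor $Q$ with $\|Q\|=(d_{j+1}\cdots d_{r-1})^{-1/2}$.

Now we use that the $c_i$ are geodesics: \emph{every passage through $v$ crosses the line}. Each $W$-index at $v$ is therefore shared between $P$ and $Q$, as are the indices of $V_0$ and $V_j$. Thus $A_v$ is the inner product of $P$ and $Q$, after a reordering of tensor factors, and
\begin{equation}\label{CS}
|A_v|\leq\|P\|\,\|Q\|=(d_0d_j)^{1/2}\prod_{f\ni v}d_{\lambda(f)}^{-1/2}.
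\end{equation}

\smallskip
\emph{Averaging over the line.} Let $\theta_{f,v}\leq\pi$ be the angle of $f$ at $v$. A line with uniformly random direction meets $f$ with probability $\theta_{f,v}/\pi$. Taking the geometric mean of the bounds \eqref{CS} over all directions gives
$$|A_v|\leq\prod_{f\ni v}d_{\lambda(f)}^{-(\pi-\theta_{f,v})/2\pi}.$$
The exterior angles of a hyperbolic polygon $f$ add up to $2\pi+\mathrm{Area}(f)$. Therefore
$$\prod_v|A_v|\leq\prod_fd_{\lambda(f)}^{-1-\mathrm{Area}(f)/2\pi}.$$
The sum in \eqref{network} has $\prod_eI_e(\lambda)$ terms, and the lemma follows.
\end{proof}

\subsection{Summing over the labels}
We now show that only two labellings matter. For $\Phi=1$ this is the known limit $\sum_\mu d_\mu^{2-2g}\to2$; see \cite{LS}.

\begin{lem}\label{sum}
As $n\to\infty$, we have $Z(\Phi)=2\,\E[\Phi]+o(1)$.
\end{lem}

\begin{proof}
Define the \emph{depth} $b$ of a diagram $\mu$ as the number of boxes outside its longest line, row or column. Depth zero corresponds to the trivial and sign representations. At most $2p(b)$ diagrams with $n$ boxes have depth $b$, where $p(b)=e^{O(\sqrt b)}$ is the partition function.

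We first check that $d_\mu\geq2^{b/2}$. Filling the antidiagonals of $\mu$ one after another, each in any order, produces standard tableaux. If there are $t$ antidiagonals, the inequality $x!\geq2^{x-1}$ gives $d_\mu\geq2^{n-t}$. Take a box on the last antidiagonal, in row $i$ and column $j$, so that $t=i+j-1$. If $j=1$, then $n-t\geq b$. If $j\geq2$, then rows $2,\dots,i$ have at least two boxes each, so $i-1\leq(n-\mu_1)/2$, where $\mu_1\geq j$ is the length of the first row. Hence $n-t\geq(n-\mu_1)/2\geq b/2$, as required. Combining this with (c), we get
\begin{equation}\label{dim}
d_\mu\geq(n-1)^{1/2}\,2^{b/4}\qquad(b\geq1,\ n\geq5).
\end{equation}

Next, fix a face $f_0$ and a diagram $\mu$ of depth $b$. We claim that
\begin{equation}\label{count}
\sum_{\lambda:\ \lambda(f_0)=\mu}\ \prod_eI_e(\lambda)\leq(b+M+2)^{2M}.
\end{equation}
The left side counts labellings equipped with a sequence of $m_e$ moves across each edge $e$. Order the edges so that each borders either $f_0$ or a face bordered by an earlier edge. The object being counted is then determined by $M$ successive moves, each applied to a diagram already known. A move raises the depth by at most one, so all these diagrams have depth at most $b+M$. A diagram of depth $\beta$ has at most $\beta+1$ removable boxes, and after a removal at most $\beta+2$ addable ones. This proves \eqref{count}.

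Let $a=\min_f\mathrm{Area}(f)/2\pi>0$. By Lemma \ref{area}, \eqref{dim} and \eqref{count}, the labellings in which some face has positive depth contribute at most
$$\#\{\text{faces}\}\cdot(n-1)^{-a/2}\sum_{b\geq1}2p(b)\,(b+M+2)^{2M}\,2^{-ab/4}=O(n^{-a/2}).$$

In the remaining labellings every face is labelled trivial or sign. It takes $n-1$ moves to pass from one of these diagrams to the other. So for $n>M+1$, a labelling which uses both has some $I_e(\lambda)=0$, and $Z_\lambda=0$. The trivial labelling contributes $\E[\Phi]$. So does the sign labelling, because each edge borders two faces and hence $\prod_f\mathrm{sgn}(\sigma_{\partial f})=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cov}]
Cut $X$ along $\gamma$ and $\gamma'$. A geodesic is determined by any one of its tangent vectors, and no closed geodesic is its own reverse. Therefore a primitive closed geodesic runs along each edge at most once, and distinct elements of $\mathcal P_0$ share no edge. It follows that under $\E$ the permutation $\sigma_\gamma$ is uniform, and is independent of $\sigma_{\gamma'}$ if $\gamma'\neq\gamma$.

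Let $C_d$ be the number of $d$-cycles of a uniform permutation $\tau\in\Sn$. If $d+d'\leq n$, then $C_d$ has mean $1/d$, and the mean number of ordered pairs of distinct cycles of lengths $d,d'$ is $1/(dd')$. So $\Cov(C_d,C_{d'})=\mathbf 1_{\{d=d'\}}/d$. Since $\fix(\tau^k)=\sum_{d\mid k}d\,C_d$, we find for $n\geq k+l$ that $\fix(\tau^k)$ has mean $\sum_{d\mid k}1$, and that its covariance with $\fix(\tau^l)$ is $\mathcal V(k,l)$.

Now let $\Phi$ be $\fix(\sigma_\gamma^k)$, $\fix(\sigma_{\gamma'}^l)$ or their product. In each case $\E[\Phi]$ is constant for large $n$. By Lemma \ref{sum}, applied to $\Phi$ and to $1$, the ratio in \eqref{ratio} equals $\E[\Phi]+o(1)$. The limiting covariance under $\E_n$ is thus the one just computed under $\E$.
\end{proof}

\section{A weighted sum over closed geodesics}

From now on $L\geq1$, and implied constants do not depend on $L$. Put
$$q(u)=2\cos(\alpha u)\,\widehat\psi(u/L),\qquad w_k(\gamma)=2\,\mathrm{Re}\,\Tr\rho(\gamma^k)\;\frac{\ell(\gamma)\,q(k\ell(\gamma))}{2\sinh(k\ell(\gamma)/2)}.$$
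The real number $w_k(\gamma)$ does not depend on the orientation of $\gamma$. The function $q$ is even, and each of its derivatives is bounded uniformly in $L$.

There are $O(e^T)$ closed geodesics of length at most $T$. Indeed, each is represented by an element of $\Gamma$ moving a fixed point of $\H$ by at most $T+2\,\mathrm{diam}(X)$, and such elements are counted by comparing areas of discs. Since lengths are bounded below, $|w_k(\gamma)|\ll\ell(\gamma)e^{-k\ell(\gamma)/2}$, and so
\begin{equation}\label{tail}
\sum_{\gamma\in\mathcal P_0}\sum_{k+l\geq3}kl\,|w_k(\gamma)w_l(\gamma)|\ll\sum_{\gamma\in\mathcal P_0}\ell(\gamma)^2e^{-3\ell(\gamma)/2}\ll1.
\end{equation}

\begin{propo}\label{diag}
We have $\displaystyle\sum_{\gamma\in\mathcal P_0}w_1(\gamma)^2=\kappa(\rho)\,L^2\,\GUE+O(1)$.
\end{propo}

\begin{proof}
Apply Theorem \ref{trace} to the representation $\eta$ and the test function $H$ given by
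$$\eta=(\rho\oplus\overline\rho)^{\otimes2},\qquad\widehat H(u)=\frac{u\,q(u)^2}{2\sinh(u/2)}.$$
The function $\widehat H$ is smooth, even and compactly supported. The character of $\eta$ is $(2\,\mathrm{Re}\,\Tr\rho)^2$, and $\dim V_\eta^\Gamma=2\kappa(\rho)$. By \eqref{tail}, the sum over geodesics in the trace formula is
$$2\sum_{\gamma\in\mathcal P_0}\sum_{k\geq1}k\,w_k(\gamma)^2=2\sum_{\gamma\in\mathcal P_0}w_1(\gamma)^2+O(1).$$

Both $\widehat H$ and its first three derivatives are $O((1+|u|)e^{-|u|/2})$, uniformly in $L$. Hence $H(r)\ll(1+|r|)^{-3}$ for real $r$, and $H(iy)=O_y(1)$ for $|y|<\frac12$. The operator $\Delta_\eta$ does not depend on $L$. By Weyl's bound, its positive eigenvalues therefore contribute $O(1)$ in total, and so does the integral term. Only the eigenvalue $0$ is left, with $r=i/2$ and multiplicity $2\kappa(\rho)$. Thus
$$\sum_{\gamma\in\mathcal P_0}w_1(\gamma)^2=\kappa(\rho)\,H(i/2)+O(1).$$
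Finally, since $u(\coth(u/2)-1)$ is integrable on $(0,\infty)$,
\begin{align*}
H(i/2)&=\int_0^\infty u\coth(u/2)\,q(u)^2\,du\\
&=2L^2\int_0^\infty x\,\widehat\psi(x)^2\bigl(1+\cos(2\alpha Lx)\bigr)\,dx+O(1).
\end{align*}
Two integrations by parts give $\int_0^\infty x\,\widehat\psi(x)^2\cos(2\alpha Lx)\,dx=O(L^{-2})$. Hence $H(i/2)=L^2\,\GUE+O(1)$.
\end{proof}

\section{Proof of the main theorems}

The function $h(r)=\psi(L(r-\alpha))+\psi(L(r+\alpha))$ has $\widehat h=q/L$. Apply Theorem \ref{trace} to $\varrho_n$, use \eqref{char}, and group each geodesic with its reverse. This gives
$$N_n(L)=(\text{a non-random term})+\frac1L\sum_{\gamma\in\mathcal P_0}\sum_{k\geq1}w_k(\gamma)\,F_n(\gamma^k).$$
For fixed $L$ the sum is finite, and its coefficients do not depend on $n$. Proposition \ref{cov} therefore yields
$$\lim_{n\to\infty}\mathbb V_n(L)=\frac1{L^2}\sum_{\gamma\in\mathcal P_0}\sum_{k,l\geq1}\mathcal V(k,l)\,w_k(\gamma)\,w_l(\gamma).$$
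We have $\mathcal V(1,1)=1$ and $\mathcal V(k,l)\leq\gcd(k,l)^2\leq kl$. By \eqref{tail} and Proposition \ref{diag},
$$\lim_{n\to\infty}\mathbb V_n(L)=\kappa(\rho)\,\GUE+O(L^{-2}).$$

If $\rho$ is irreducible, Schur's lemma gives $\kappa(\rho)=2$ when $\rho\simeq\overline\rho$, that is, when $\Tr\rho$ is real. It gives $\kappa(\rho)=1$ otherwise. A character $\rho:\Gamma\to U(1)$ is real exactly when $\rho^2=1$, so Theorem \ref{main} is proved.

Suppose lastly that $\rho(\Gamma)$ is Zariski dense in $\G$. Preserving a given subspace of $\C^N$ and having real trace are both real linear conditions on a matrix. Each therefore holds on $\rho(\Gamma)$ if and only if it holds on $\G$. So $\rho$ is irreducible when $\G$ acts irreducibly, and $\Tr\rho$ is real exactly when the trace is real on $\G$. This completes the proof of Theorem \ref{main2}. \qed

\medskip
In particular, one obtains the GUE value for $U(N)$ and for $SU(N)$ with $N\geq3$, and the GOE value for $Sp(N)$ and for $SO(N)$ with $N\geq3$.

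\end{document}
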